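\documentclass[12pt,reqno,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LR}{L^{2,p}(\R^2)}

\begin{document}
\pagestyle{plain}
\title{An Elementary Lower Bound for the Depth of Sobolev Extension Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>2$. Fefferman, Israel and Luli exhibited $N$-point sets $E_N \subseteq \R^2$ for which linear extension operators $L^{2,p}(E_N) \rightarrow \LR$ cannot have both norm $A$ and depth $D$ bounded independently of $N$. We give a short proof, using only the Sobolev theorem, a second difference and a sum of bump functions. It yields the stronger estimate $A \cdot D^{1/p} \geq c(p) \cdot N^{1/p}$, in which the power of $N$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

For $n < p < \infty$, let $L^{m,p}(\R^n)$ be the space of real-valued functions with finite seminorm
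$$\|F\|_{L^{m,p}(\R^n)} := \|\nabla^m F\|_{L^p(\R^n)}.$$
Given a finite set $E \subseteq \R^n$, write $L^{m,p}(E)$ for the space of all $f : E \rightarrow \R$, with the seminorm
$$\|f\|_{L^{m,p}(E)} := \inf \bigl\{ \|F\|_{L^{m,p}(\R^n)} : F|_E = f \bigr\}.$$

A linear map $T : L^{m,p}(E) \rightarrow L^{m,p}(\R^n)$ is called an \underline{extension operator} with norm $A$ if
$$(Tf)|_E = f \quad \mbox{and} \quad \|Tf\|_{L^{m,p}(\R^n)} \leq A \|f\|_{L^{m,p}(E)} \qquad (\mbox{all} \; f).$$
By linearity, we can write
\begin{equation}\label{coeff}
Tf(x) = \sum_{y \in E} \lambda(x,y) f(y) \qquad (\mbox{all} \; x \in \R^n).
\end{equation}
The operator has \underline{depth} $D$ if $\# \{ y \in E : \lambda(x,y) \neq 0\} \leq D$ for every $x$.

The norm of an extension operator can always be kept below a constant determined by $m,n,p$; see \cite{Israel,FIL1}. With $C^m(\R^n)$ in place of the Sobolev space, the norm and the depth can be bounded simultaneously, independently of $E$; see \cite{F1,F2}. Fefferman, Israel and Luli \cite{FIL2} discovered that this fails for $\LR$.

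\begin{thm}[\cite{FIL2}]\label{mthm}
For all $p>2$, $A \geq 1$ and $D \geq 1$, some finite set $E \subseteq \R^2$ admits no extension operator $L^{2,p}(E) \rightarrow \LR$ with norm $A$ and depth $D$.
\end{thm}

Their examples are the sets
$$E_N := \bigl\{ (0,0) \bigr\} \cup \bigl\{ \bigl( 2^{-k}, 2^{-k(2-2/p)} \bigr) : 2 \leq k \leq N \bigr\} \qquad (N \geq 2),$$
for which they prove
\begin{equation}\label{old}
A \cdot D^{5/p} > c(\epsilon,p) \cdot N^{\epsilon}
\end{equation}
whenever $0 < \epsilon < \frac{1}{3p}$. The purpose of this note is to give a much simpler argument for the same sets. It also gives a better bound.

\begin{thm}\label{lower}
Let $p>2$, $N \geq 2$ and $A, D \geq 1$. Every extension operator for $L^{2,p}(E_N)$ with norm $A$ and depth $D$ obeys
$$A \cdot D^{1/p} \geq c(p) \cdot N^{1/p},$$
with a constant $c(p)>0$ determined by $p$.
\end{thm}

Taking $N$ large gives Theorem \ref{mthm}. Theorem \ref{lower} also implies \eqref{old} for every $0 < \epsilon \leq \frac1p$. By the next result, \eqref{old} holds for no larger $\epsilon$.

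\begin{thm}\label{upper}
For $p>2$ and $N \geq 3$, there is an extension operator for $L^{2,p}(E_N)$ with norm $C(p) \cdot N^{1/p}$ and depth $4$.
\end{thm}

(In the arXiv version of \cite{FIL2}, inequality \eqref{old} is stated for $\epsilon < \frac3p$ and proved for $\epsilon < \frac{1}{3p}$. Theorem \ref{upper} shows that the former range must be a misprint.)

Section \ref{sec2} contains the whole proof of Theorem \ref{lower}, and hence of Theorem \ref{mthm}. Theorem \ref{upper}, which plays no part in it, is proved in Section \ref{sec3}.

Let us indicate what comes from earlier work. The sets $E_N$ and the outline of the proof are due to \cite{FIL2}: one finds a function $H$ that vanishes on the few points used by $T$ near the origin, and shows that $H - T(H|_{E_N})$ has large seminorm. The difference lies in how these two steps are carried out. In \cite{FIL2}, each step straightens a curve by a diffeomorphism of the plane, estimates the inverse map in $L^{2,p}$, and appeals to the Sobolev--Besov trace theorem and to a formula from \cite{Israel} for Besov seminorms on finite sets. None of these tools is needed here. We write $H$ down explicitly, using rescaled bump functions in the usual Whitney manner, and we get the lower bound by looking at three consecutive points of $E_N$ at a time. That the values at the vertices of a thin triangle control the gradient is a familiar fact; it underlies, for instance, Shvartsman's description \cite{Sh} of the traces of $\LR$. Recently, Yang, Yuan and Zhao \cite[Section 5.2]{YYZ} obtained the analogue of Theorem \ref{mthm} for $1<p<2$, with sets lying on two parallel lines. We do not use their work, and we claim no priority for any ingredient that their argument may share with ours.

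\section{Proof of Theorem \ref{lower}}\label{sec2}

Throughout, $p>2$ is fixed, $\alpha := 1 - \frac2p \in (0,1)$, and the letters $c,C$ stand for positive constants determined by $p$. We abbreviate $\|F\|_{\LR}$ to $\|F\|$, and we denote the coordinates on $\R^2$ by $(s,t)$.

The only result we quote is the Sobolev theorem on a square (Morrey's inequality; see \cite[Theorem 9.12 and its proof]{Brezis}, applied to $\nabla F$). Every $F \in \LR$ has a $C^1$ representative, which we always use. If $Q$ is a closed square of sidelength $\delta$ and $x,y \in Q$, then
\begin{align}
\label{S1} \lvert \nabla F(x) - \nabla F(y) \rvert &\leq C \delta^{\alpha} \|\nabla^2 F\|_{L^p(Q)}, \\
\label{S2} \lvert F(x) - F(y) - \nabla F(y) \cdot (x-y) \rvert &\leq C \delta^{1+\alpha} \|\nabla^2 F\|_{L^p(Q)}.
\end{align}
(The second estimate is the first one integrated along a segment.)

Put
$$s_k := 2^{-k}, \qquad t_k := s_k^{1+\alpha}, \qquad y_k := (s_k,t_k),$$
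so that $E := E_N = \{0, y_2, \ldots, y_N\}$. We shall use the depth hypothesis only at the point
$$z := (0,s_N).$$

\begin{lem}\label{part1}
If $G \in \LR$ vanishes on $E$ and $G(z) = s_N$, then $N - 3 \leq C \|G\|^p$.
\end{lem}

\begin{lem}\label{part2}
For each $S \subseteq E$, some $H \in \LR$ satisfies
$$H = 0 \; \mbox{on} \; S, \qquad H(z) = s_N, \qquad \|H\|^p \leq C \cdot \# S.$$
\end{lem}

We first deduce the theorem from the two lemmas. Suppose that $T$ is an extension operator for $L^{2,p}(E)$ with norm $A$ and depth $D$. With $\lambda$ as in \eqref{coeff}, the set
$$S := \{ y \in E : \lambda(z,y) \neq 0 \}$$
has at most $D$ points. Take $H$ from Lemma \ref{part2}, and let $G := H - T(H|_E)$. Then $G$ vanishes on $E$, and $\|G\| \leq (1+A)\|H\|$. Since $H = 0$ on $S$, formula \eqref{coeff} gives $T(H|_E)(z) = 0$, so $G(z) = s_N$. By Lemma \ref{part1},
$$N - 3 \leq C (1+A)^p \|H\|^p \leq C' A^p D.$$
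As $A^p D \geq 1$, we conclude that $N \leq (C'+3) A^p D$, which is Theorem \ref{lower}.

\subsection{Proof of Lemma \ref{part1}}

Since $G(0) = 0$ and $G(0,s_N) = s_N$, the mean value theorem provides a point $w \in \{0\} \times [0,s_N]$ with $\partial_2 G(w) = 1$.

Let $3 \leq k \leq N-1$. The square
$$Q_k := \bigl[ \tfrac12 s_k, \tfrac52 s_k \bigr] \times [0, 2 s_k]$$
contains $y_{k-1}, y_k, y_{k+1}$, and $G$ vanishes at these three points. Hence \eqref{S2} gives
$$\lvert \nabla G(y_k) \cdot (y_{k \pm 1} - y_k) \rvert \leq C t_k \|\nabla^2 G\|_{L^p(Q_k)}.$$
On the other hand,
$$(y_{k-1} - y_k) + 2 (y_{k+1} - y_k) = (0, \kappa t_k),$$
where $\kappa := 2^{1+\alpha} - 3 + 2^{-\alpha} = (2^\alpha - 1)(2 - 2^{-\alpha}) > 0$. Therefore
$$\lvert \partial_2 G(y_k) \rvert \leq C \|\nabla^2 G\|_{L^p(Q_k)}.$$
Both $w$ and $y_k$ lie in $[0,s_k]^2$, so \eqref{S1} now yields
$$1 = \partial_2 G(w) \leq C \|\nabla^2 G\|_{L^p(Q_k)} + C 2^{-k\alpha} \|G\|.$$
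Raise this to the power $p$ and sum over $3 \leq k \leq N-1$. No point lies in more than three of the $Q_k$, and $\sum_{k \geq 0} 2^{-k \alpha p} \leq C$. Thus $N - 3 \leq C \|G\|^p$. \qed

\subsection{Proof of Lemma \ref{part2}}

Fix $\theta \in C_0^\infty(B(0,\frac14))$ with $\theta(0) = 1$, and set
$$\theta_k(x) := t_k \cdot \theta \Bigl( \frac{x - y_k}{s_k} \Bigr) \qquad (2 \leq k \leq N).$$
Then $\theta_k(y_k) = t_k$, and by scaling, $\|\theta_k\| = t_k s_k^{2/p - 2} \|\theta\| = \|\theta\|$. The support of $\theta_k$ lies in the strip $\frac34 s_k < s < \frac54 s_k$. These strips are pairwise disjoint, and none of them contains $0$ or $z$. Consequently,
$$H(s,t) := t - \sum_{k \, : \, y_k \in S} \theta_k(s,t)$$
vanishes on $S$, equals $s_N$ at $z$, and satisfies $\|H\|^p \leq \|\theta\|^p \cdot \# S$. \qed

\section{Proof of Theorem \ref{upper}}\label{sec3}

We keep the notation of Section \ref{sec2}. The points $0, y_{N-1}, y_N$ are not collinear, so each $f : E \rightarrow \R$ agrees at these points with a unique affine function $P_f$. Define
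$$Tf := P_f + \sum_{k=2}^N u_k \theta_k, \qquad \mbox{where} \;\; u_k := \frac{f(y_k) - P_f(y_k)}{t_k}.$$
The map $T$ is linear, and $Tf = f$ on $E$. Because the $\theta_k$ have disjoint supports, $T$ has depth $4$, and $\|Tf\|^p = \|\theta\|^p \sum_k \lvert u_k \rvert^p$. It is therefore enough to show that
\begin{equation}\label{goal}
\lvert u_k \rvert \leq C \|F\| \qquad (2 \leq k \leq N)
\end{equation}
for every $F \in \LR$ with $F|_E = f$.

Subtracting the same affine function from $F$ and $f$ changes neither side of \eqref{goal}, so we may suppose that $F(0) = 0$ and $\nabla F(0) = 0$. Then \eqref{S2}, applied on $[0,s_k]^2$, gives
\begin{equation}\label{data}
\lvert f(y_k) \rvert / t_k \leq C \|F\| \qquad (2 \leq k \leq N).
\end{equation}
Moreover, $P_f(s,t) = as + bt$ for some $a,b \in \R$, and so
$$P_f(y_k)/t_k = 2^{k\alpha} a + b.$$
For $k = N-1$ and $k = N$, this number is at most $C\|F\|$ in absolute value, by \eqref{data}. Taking the difference, we find that $2^{N\alpha} \lvert a \rvert \leq C \|F\|$, and then that $\lvert b \rvert \leq C\|F\|$. Hence $\lvert P_f(y_k) \rvert / t_k \leq C \|F\|$ for all $k \leq N$. Together with \eqref{data}, this proves \eqref{goal}. \qed

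\end{document}
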